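\documentclass[a4paper,12pt]{article}
\usepackage[all]{xy}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Si}{\mathbb S}
\newcommand{\C}{\mathbb C}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\pr}{\mathrm{pr}}
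\newcommand{\wt}{\widetilde}

\begin{document}

\title{Properness, smoothness and base change\\ for morphisms of toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the pullback-stable base change theorems for Grothendieck toposes, with coefficients in sets or in a field. We attach to a geometric morphism a degree of properness and a degree of smoothness. We prove that, over a field, the range in which direct images along the pullbacks of $p$ commute with inverse images along the pullbacks of $f$ is exactly the degree of properness of $p$ plus the degree of smoothness of $f$. Over an arbitrary ring this sum is a lower bound. In particular, over a field, base change holds stably in all degrees only if one of the two morphisms guarantees it on its own.

For sheaves of sets we deduce that the Beck--Chevalley condition holds stably if and only if $p$ is tidy, or $f$ is locally connected, or $p$ is proper and $f$ is open. It follows that the locally connected morphisms are exactly those all of whose pullbacks are essential. More generally, the stable preservation of the limits of a given shape is either automatic, or equivalent to openness, or equivalent to local connectedness.
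\end{abstract}

\tableofcontents

\section{Introduction}

In this work we classify the base change theorems of topos theory. A cartesian square of Grothendieck toposes
\begin{equation}\label{square}
\vcenter{\xymatrix{
\A\times_{\T}\F \ar[r]^-{f'} \ar[d]_{p'} & \A \ar[d]^{p}\\
\F \ar[r]^{f} & \T
}}
\end{equation}
gives rise to comparison morphisms $f^*R^ap_*X\to R^ap'_*f'^*X$. By a base change theorem we mean a pair of pullback-stable conditions, one on $p$ and one on $f$, under which these morphisms are invertible in a given range of degrees.

Much of the theory of geometric morphisms is organized around such conditions. For instance, Caramello \cite[section 4]{Car} characterizes essential and locally connected morphisms in terms of sites, and what separates the second class from the first is a base change condition. For sheaves of sets, base change is known to hold if $f$ is locally connected \cite{BP, El} or if $p$ is tidy \cite{Lin, MV}. These are the counterparts of the smooth and proper base change theorems of \cite{SGA4}. Each of the two conditions is known to be necessary when the other morphism is allowed to be arbitrary. A version of this for proper morphisms of $\infty$-toposes is proved in \cite{MW}, and a general framework for such one-sided conditions is developed in \cite{AW}. To our knowledge, the problem in which both morphisms are constrained has not been solved. We solve it as follows.

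In section \ref{sec:defect} we define the \emph{base change range} $r(p,f)$ of two geometric morphisms, which measures the validity of base change for all the squares formed by a pullback of $p$ and a pullback of $f$. Its least value as $f$ varies is the \emph{degree of properness} $\pi(p)$, and its least value as $p$ varies is the \emph{degree of smoothness} $\sigma(f)$. Degrees at least $1$ and $2$ single out the proper and the tidy morphisms on one side, and the open and the locally connected morphisms on the other. We show that $\pi$ can be computed from closed inclusions alone, and $\sigma$ from open inclusions alone.

In section \ref{sec:mixed} we prove a mixed base change theorem, valid over any ring of coefficients: $r(p,f)\geq \pi(p)+\sigma(f)$. Thus partial properness of $p$ and partial smoothness of $f$ add up. The proof presents $f$ by a relative site and shows that the vanishing cycles of $f$ in low degrees die on a covering which does not depend on the cycle.

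In section \ref{sec:optimal} we prove that there is no other reason for base change to hold stably. This gives our main result, Theorem \ref{thm:main}: over any field,
\[
r(p,f)=\pi(p)+\sigma(f).
\]
To prove it, we glue an obstruction for $p$ and an obstruction for $f$ over the Sierpi\'nski topos and show that their product survives.

In section \ref{sec:applications} we derive the classification. For sheaves of sets there are exactly three maximal base change theorems: the two classical ones, and a third in which $p$ is proper and $f$ is open. We then determine, for every small category $I$, the morphisms all of whose pullbacks preserve limits of shape $I$. Lastly, we identify the largest pullback-stable subclasses of the essential, weakly essential and terminally connected morphisms studied in \cite{Car}. They are the locally connected, the open, and the connected locally connected morphisms respectively.

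\section{The base change defect}\label{sec:defect}

By a topos we mean a Grothendieck topos, and we argue classically, with the axiom of choice. Products and pullbacks of toposes are $2$-categorical. The pullback of $p:\A\to\B$ along a morphism $\T\to\B$ is denoted by $p_\T:\A_\T\to\T$.

Recall from \cite{El} that inclusions, open inclusions, closed inclusions, local homeomorphisms, open morphisms and open surjections are stable under pullback. If $\G$ is a non-degenerate topos then $\G\to\Set$ is an open surjection, so every projection $\G\times\E\to\E$ is a surjection. The topos $\G\times\E$ is generated by the objects $U\boxtimes V=\pr_1^*U\times\pr_2^*V$, for $U\in\G$ and $V\in\E$.

\subsection{Degrees of properness and smoothness}

We fix a non-zero commutative ring $k$. Unless we speak of sheaves of sets, a \emph{sheaf} on a topos $\E$ is a $k$-module in $\E$. We write $D^+(\E)$ for the bounded below derived category of sheaves, and $D^{\geq n}$ for the complexes with no cohomology in degrees $<n$. We use the standard enhancement of $D^+(\E)$ to a stable $\infty$-category, so that fibres of morphisms are functorial.

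Given a cartesian square (\ref{square}) and $X\in D^+(\A)$, the \emph{base change defect} is the complex
\[
\delta(p,f;X)=\mathrm{fib}\big(f^*Rp_*X\to Rp'_*f'^*X\big)\in D^+(\F).
\]
The functor $\delta(p,f;-)$ is exact and preserves $D^{\geq 0}$. Base change morphisms are compatible with the pasting of squares. Hence for $g:\A'\to\A$ and $h:\F'\to\F$ we have fibre sequences
\begin{gather}
\delta(p,f;Rg_*X')\to\delta(pg,f;X')\to Rp'_*\,\delta(g,f';X'),\label{paste1}\\
h^*\delta(p,f;X)\to\delta(p,fh;X)\to\delta(p',h;f'^*X).\label{paste2}
\end{gather}

We shall repeatedly use the following d\'evissage.

\begin{lemma}\label{lem:devissage}
Let $L:D^+(\E)\to D^+(\F)$ be an exact functor preserving $D^{\geq0}$, let $X\in D^{+}(\E)$, and let $l,m\geq 0$ be integers. Suppose that $L(H^bX)=0$ for $b<m$ and that $L(H^bX)\in D^{\geq l}$ for $b\geq m$. Then $LX\in D^{\geq l+m}$, and there is a natural isomorphism $H^{l+m}LX\cong H^lL(H^mX)$.
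\end{lemma}

\begin{proof}
The complex $\tau_{<m}X$ is a finite extension of its cohomology sheaves, so $LX\cong L\tau_{\geq m}X$. For $b\geq m$, the complex $\tau_{\geq b}X$ is a finite extension of the complexes $(H^{a}X)[-a]$, for $b\leq a<b+l$, and of $\tau_{\geq b+l}X$. So $L\tau_{\geq b}X\in D^{\geq l+b}$. The cases $b=m$ and $b=m+1$ give the two assertions.
\end{proof}

\begin{definition}
Let $p:\A\to\B$ and $f:\F\to\E$ be geometric morphisms, with unrelated codomains.
\begin{enumerate}[(a)]
\item A \emph{square of type $(p,f)$} is the cartesian square formed by $p_\T$ and $f_\T$, where $\T$ is a topos equipped with morphisms to $\B$ and to $\E$.
\item The \emph{base change range} $r(p,f)\in\mathbb N\cup\{\infty\}$ is the supremum of the integers $n$ such that $\delta(p_\T,f_\T;X)\in D^{\geq n}$ for every square of type $(p,f)$ and every sheaf $X$ on $\A_\T$.
\item The \emph{degree of properness} of $p$ is $\pi(p)=\min_{f}r(p,f)$, and the \emph{degree of smoothness} of $f$ is $\sigma(f)=\min_p r(p,f)$.
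\end{enumerate}
\end{definition}

\begin{remarks}\label{rem:basic}
\begin{enumerate}[(a)]
\item None of these numbers decreases when $p$ or $f$ is replaced by a pullback of it.

\item Direct images commute with localization, so $\delta(p,e;X)=0$ when $e$ is a local homeomorphism. By (\ref{paste2}), $r(p,fe)\geq r(p,f)$ and $\sigma(fe)\geq\sigma(f)$ for such an $e$.

\item For a sheaf $X$, write $\beta^a:f^*R^ap_*X\to R^ap'_*f'^*X$ for the base change morphisms. Then $\delta(p,f;X)\in D^{\geq n}$ means that $\beta^a$ is invertible for $a\leq n-2$ and is a monomorphism for $a=n-1$.

If $n\geq2$ and the first condition holds for all sheaves, then so does the second. Indeed, embed $X$ in an injective sheaf $I$. Since $H^{n-2}\delta(p,f;I/X)=0$, the sheaf $H^{n-1}\delta(p,f;X)$ embeds in $H^{n-1}\delta(p,f;I)$. The latter vanishes because $\beta^{n-2}$ is invertible and $R^{n-1}p_*I=0$.
\end{enumerate}
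\end{remarks}

\subsection{Sheaves of sets}

We say that the square (\ref{square}) satisfies the \emph{Beck--Chevalley condition} (resp.\ the \emph{weak Beck--Chevalley condition}) if $f^*p_*Z\to p'_*f'^*Z$ is an isomorphism (resp.\ a monomorphism) for every sheaf of sets $Z\in\A$.

\begin{proposition}\label{prop:sets}
The square (\ref{square}) satisfies the weak Beck--Chevalley condition (resp.\ the Beck--Chevalley condition) if and only if $\delta(p,f;X)$ lies in $D^{\geq1}$ (resp.\ in $D^{\geq 2}$) for every sheaf $X$.
\end{proposition}

\begin{proof}
By Remark \ref{rem:basic}(c), the condition on $\delta$ says that $\beta^0$ is a monomorphism (resp.\ an isomorphism) for all sheaves of modules. So one implication is clear.

Conversely, let $\eta_Z:Z\to k[Z]$ be the canonical map from a sheaf of sets to the free module on it. Then $\eta_Z$ is the equalizer of the two maps $\eta_{k[Z]}$ and $k[\eta_Z]$ from $k[Z]$ to $k[k[Z]]$. This holds in $\Set$ because $k\neq 0$, hence in presheaf toposes, hence in every topos by sheafification. The functors $f^*p_*$ and $p'_*f'^*$ preserve equalizers, so the property passes from $k[Z]$ and $k[k[Z]]$ to $Z$.
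\end{proof}

Recall that $f:\F\to\E$ is \emph{open} if $f^*$ is a Heyting functor, and \emph{locally connected} if $f^*$ has an $\E$-indexed left adjoint. A morphism $p:\A\to\B$ is \emph{proper} if $p_*$ preserves $\B$-indexed directed unions of subterminal objects, and \emph{tidy} if it preserves $\B$-indexed filtered colimits.

It is classical that $f$ is open (resp.\ locally connected) if and only if the weak Beck--Chevalley condition (resp.\ the Beck--Chevalley condition) holds for all squares of type $(p,f)$, for all $p$ \cite[C3.1, C3.3]{El}. Similarly, $p$ is proper (resp.\ tidy) if and only if the weak Beck--Chevalley condition (resp.\ the Beck--Chevalley condition) holds for all squares of type $(p,f)$, for all $f$; see \cite[Chapters I and III]{MV} or \cite[C3.2, C3.4]{El}. By Proposition \ref{prop:sets}, these theorems can be restated as follows, whatever the ring $k$.

\begin{theorem}\label{thm:classical}
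\begin{enumerate}[(i)]
\item A morphism $f$ is open if and only if $\sigma(f)\geq1$, and locally connected if and only if $\sigma(f)\geq2$.
\item A morphism $p$ is proper if and only if $\pi(p)\geq1$, and tidy if and only if $\pi(p)\geq 2$.
\end{enumerate}
\end{theorem}

\subsection{Open and closed subtoposes}

We now show that the two degrees can be computed by using only open and closed inclusions. For this we use the two mapping cylinders of a geometric morphism.

\begin{lemma}\label{lem:cylinders}
Let $g:\G\to\T$ be a geometric morphism.
\begin{enumerate}[(i)]
\item $g$ factors as a closed inclusion followed by a morphism $\rho$ such that $\delta(p,\rho;-)=0$ for every $p:\A\to\T$.
\item $g$ factors as an open inclusion followed by a morphism $\lambda$ such that $\delta(\lambda,f;-)=0$ for every $f:\F\to\T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Consider the topos of triples $(X,Y,Y\to g^*X)$, with $X\in\T$ and $Y\in \G$, obtained by Artin glueing along $g^*$. It contains $\G$ as a closed subtopos, and $\T$ as an open subtopos with inclusion $s$. Define $\rho$ by $\rho^*X=(X,g^*X,1)$. Then $\rho$ restricts to $g$ on $\G$, and $\rho s\cong 1$.

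This isomorphism is the counit of an adjunction $s^*\dashv\rho^*$, whose unit is the identity on the objects $\rho^*X$. So $s$ and $\rho$ are adjoint in the $2$-category of toposes over $\T$, and their pullbacks $s'$ and $\rho'$ along $p$ are adjoint in the same way. Therefore $s_*$ and $s'_*$ are exact, and the canonical morphisms $\rho^*\to Rs_*$ and $\rho'^*\to Rs'_*$ are invertible. The composite
\[
\rho^*Rp_*\to Rp'_*\rho'^*\to Rp'_*Rs'_*\cong Rs_*Rp_*
\]
is induced by $\rho^*\to Rs_*$. So it is invertible, and hence so is its first factor.

(ii) Consider the topos of triples $(X,Y,g^*X\to Y)$, obtained by glueing along $g_*$. It contains $\G$ as an open subtopos, and $\T$ as a closed subtopos with inclusion $s$. Define $\lambda$ by $\lambda^*X=(X,g^*X,1)$. Now $\lambda^*\dashv s^*$, again by an adjunction over $\T$. So the canonical morphism $R\lambda_*\to s^*$ is invertible, and so is its analogue for the pullbacks $\lambda'$ and $s'$ along $f$. Under these isomorphisms, the base change morphism becomes the isomorphism $f^*s^*\cong s'^*f'^*$.
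\end{proof}

\begin{proposition}\label{prop:tests}
Let $n\geq 0$ be an integer.
\begin{enumerate}[(i)]
\item We have $\pi(p)\geq n$ if and only if the following holds. For every pullback $p_\T$, every closed subtopos $\K$ of $\T$ and every sheaf $Y$ on $\A_\T$ which vanishes over $\K$, the sheaves $R^ap_{\T*}Y$ with $a<n$ vanish on $\K$.
\item We have $\sigma(f)\geq n$ if and only if $\delta(j,f_\T;M)\in D^{\geq n}$ for every pullback $f_\T$, every open inclusion $j:\W\to\T$ and every sheaf $M$ on $\W$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\kappa:\K\to\T$ be a closed inclusion. If $Y$ vanishes over $\K$ then $\delta(p_\T,\kappa;Y)=\kappa^*Rp_{\T*}Y$, so the condition is necessary. If $Y$ is instead the direct image of a sheaf on $\A_\K$, then $\delta(p_\T,\kappa;Y)=0$. Every sheaf is an extension of a sheaf of the second kind by one of the first kind. So the condition implies that $\delta(p_\T,\kappa;X)\in D^{\geq n}$ for all sheaves $X$.

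Write an arbitrary $g:\G\to\T$ as $\rho\kappa$, by Lemma \ref{lem:cylinders}(i), and let $\T'$ be the domain of $\rho$. Then (\ref{paste2}) gives $\delta(p_\T,g;X)\cong\delta(p_{\T'},\kappa;\rho'^*X)$, which lies in $D^{\geq n}$.

(ii) Necessity is clear. Write an arbitrary $g:\G\to\T$ as $\lambda j$, by Lemma \ref{lem:cylinders}(ii), and let $\T'$ be the domain of $\lambda$. Then (\ref{paste1}) gives $\delta(g,f_\T;M)\cong R\lambda'_*\delta(j,f_{\T'};M)$, which lies in $D^{\geq n}$.
\end{proof}

\begin{remark}
So $\pi(p)$ is the range in which the cohomology of a sheaf near a fibre of $p$ is controlled by its restriction to that fibre. Likewise, $\sigma(f)$ is the first degree in which some pullback of $f$ has vanishing cycles. The case $n=1$ of the proposition is close to two known results: proper maps of locales are the stably closed ones \cite{Ver}, and open morphisms are the stably skeletal ones \cite{Jo}.
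\end{remark}

Let $\Si$ be the Sierpi\'nski topos, so that morphisms $\E\to\Si$ correspond to open subtoposes of $\E$. Given $\B\to\Si$ and $\E\to\Si$, the distinguished open subtopos of $\B\times_\Si\E$ is the product of those of $\B$ and $\E$. Its closed complement is the product of their closed complements.

\begin{lemma}\label{lem:dense}
A morphism $\E\to\Si$ corresponding to a dense open subtopos is open.
\end{lemma}

\begin{proof}
Hyperconnected morphisms are open, so we may replace $\E$ by its localic reflection. Let $W$ be the given open, and let $0<o<1$ be the opens of $\Si$. The frame homomorphism sending $o$ to $W$ has a left adjoint. It sends $V$ to $0$ if $V=0$, to $o$ if $0\neq V\leq W$, and to $1$ otherwise. The Frobenius identity for this adjunction says that $V\neq 0$ implies $V\wedge W\neq 0$, which is the denseness of $W$.
\end{proof}

\section{The mixed base change theorem}\label{sec:mixed}

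In this section we express $\delta(p,f;X)$ as a direct image of a complex $\Phi(X)$ of relative cochains of $f$. The degree $\sigma(f)$ controls the cohomology sheaves of $\Phi(X)$, while $\pi(p)$ controls their direct images.

\subsection{Relative presheaf toposes}\label{sec:presheaves}

Let $f:\F\to\E$ be a geometric morphism. By the Giraud--Diaconescu theorem \cite[B3.3.4]{El}, there are an internal category $\C$ in $\E$ and a factorization of $f$ as
\[
\F\xrightarrow{\ i\ }\wt\E=[\C\op,\E]\xrightarrow{\ \gamma\ }\E,
\]
where $i$ is an inclusion. (Compare the presentation of a geometric morphism by a fibration in \cite[section 3.4.1]{Car}.) We fix such a factorization. For $h:\Hc\to\E$, Diaconescu's theorem identifies $\wt\Hc=\Hc\times_\E\wt\E$ with $[h^*\C\op,\Hc]$. We write $\wt h:\wt\Hc\to\wt\E$ for the projection, and $i_\Hc$, $\gamma_\Hc$ for the pullbacks of $i$, $\gamma$.

By an \emph{object} of $\C$ we mean a generalized one, that is, an arrow $c:N\to C_0$ of $\E$ into the object of objects of $\C$. Evaluation at $c$ is an inverse image functor
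\[
\wt\Hc\to\Hc/h^*N,\qquad Z\mapsto Z(c).
\]
Let $y(c)\in\wt\E$ be the presheaf represented by $c$, so that arrows $y(c)\to Z$ correspond to sections of $Z(c)$ over $N$. Every object of $\wt\E$ is a quotient of some $y(c)$.

An arrow $y(c')\to y(c)$ consists of an arrow $N'\to N$ and a generalized arrow of $\C$ from $c'$ to the restriction of $c$ to $N'$. It induces a \emph{restriction map} $Z(c)|_{h^*N'}\to Z(c')$ for every $Z\in\wt\Hc$. We say that a family of arrows $y(c_\alpha)\to y(c)$ is \emph{covering} if $i^*$ sends it to an epimorphic family. A section over $y(c)$ of a sheaf $Z$ on $\wt\E$ has zero image in $i^*Z$ if and only if it vanishes on a covering family.

\begin{lemma}\label{lem:pointwise}
For $Z\in D^+(\wt\Hc)$ we have $(R\wt h_*Z)(c)\cong R(h/N)_*(Z(c))$, compatibly with restriction maps. In particular $\gamma^*Rh_*\cong R\wt h_*\gamma_\Hc^*$.
\end{lemma}

\begin{proof}
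Evaluation at $c$ has a left adjoint. On underlying objects over $C_0$, it is given by pullback along $C_1\times_{C_0}N\to N$ followed by the dependent sum along the domain map $C_1\times_{C_0}N\to C_0$. This construction commutes with inverse images. Passing to right adjoints gives the formula for underived direct images.

On modules, the left adjoint is given by the same formula with direct sums, so it is exact. Hence evaluation preserves injectives, and the derived formula follows. The last assertion can be checked after evaluation, where it becomes the compatibility of $Rh_*$ with localization.
\end{proof}

For a sheaf $X$ on $\Hc$, we define
\[
\Phi(X)=\mathrm{fib}\big(\gamma_\Hc^*X\to Ri_{\Hc*}i_\Hc^*\gamma_\Hc^*X\big)\in D^{\geq0}(\wt\Hc).
\]
This complex is unchanged if we replace $\E$ by a topos over $\E$ through which $h$ factors, and pull back $f$ and $\C$ accordingly. Since $i$ and $i_\Hc$ are inclusions, we have $i^*Ri_*\cong1$ and $i_\Hc^*Ri_{\Hc*}\cong 1$. Together with Lemma \ref{lem:pointwise}, this gives
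\begin{equation}\label{formula}
i_\Hc^*\Phi(X)=0\qquad\text{and}\qquad\delta(h,f;X)\cong i^*R\wt h_*\Phi(X).
\end{equation}

For $g:\Hc'\to\Hc$, base change provides a morphism
\begin{equation}\label{functorial}
\wt g^{\,*}\Phi(X)\to\Phi(g^*X).
\end{equation}
It is natural in $X$, compatible with composition in $g$, and invertible if $g$ is a local homeomorphism. Under (\ref{formula}) it induces the composite
\begin{equation}\label{composite}
\delta(h,f;X)\to\delta(h,f;Rg_*g^*X)\to\delta(hg,f;g^*X),
\end{equation}
since both maps are induced by the units of the adjunctions for $g$ and its pullbacks.

\subsection{Uniformly null sheaves}

The cohomology sheaves of $\Phi(X)$ are killed by $i_\Hc^*$, so each of their sections dies locally. We now show that in degrees below $\sigma(f)$ they have a much stronger property.

\begin{definition}
A sheaf $Z$ on $\wt\Hc$ is \emph{uniformly null} if every $y(c)$ admits a covering family $y(c_\alpha)\to y(c)$ in $\wt\E$ for which all the restriction maps $Z(c)|_{h^*N_\alpha}\to Z(c_\alpha)$ are zero.
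\end{definition}

\begin{lemma}\label{lem:null}
If $Z$ is uniformly null then $i^*R\wt h_*Z=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:pointwise}, the same restriction maps are zero for each of the sheaves $R^a\wt h_*Z$. So every section of $R^a\wt h_*Z$ over an object $y(c)$ vanishes on a covering family.
\end{proof}

\begin{proposition}\label{prop:uniform}
If $b<\sigma(f)$, then $H^b\Phi(X)$ is uniformly null for every $h:\Hc\to\E$ and every sheaf $X$ on $\Hc$.
\end{proposition}

\begin{proof}
We argue by induction on $b$, simultaneously for all $f$, all factorizations of $f$, and all $h$ and $X$. The assertion is trivial for $b<0$.

Put $Z=H^b\Phi(X)$, and let $c:N\to C_0$ be an object of $\C$. Replacing $\E$ by $\E/N$, which does not decrease $\sigma(f)$, we may suppose that $N=1$. Let $U\in\Hc$ be the sheaf of sets underlying $Z(c)$, and let $g:\Hc/U\to\Hc$ be the corresponding local homeomorphism. Then $H^b\Phi(g^*X)\cong\wt g^{\,*}Z$.

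By the induction hypothesis and Lemma \ref{lem:null}, the functor $i^*R(\wt h\wt g)_*$ kills the cohomology sheaves of $\Phi(g^*X)$ in degrees $<b$. By (\ref{formula}) and Lemma \ref{lem:devissage},
\[
i^*(\wt h\wt g)_*\wt g^{\,*}Z\cong H^b\delta(hg,f;g^*X),
\]
and this is zero because $b<\sigma(f)$.

The generic element of $Z(c)$, that is, the identity map $U\to Z(c)$, is a section of $(\wt h\wt g)_*\wt g^{\,*}Z$ over $y(c)$. It therefore vanishes on a covering family $y(c_\alpha)\to y(c)$. This says exactly that the restriction maps $Z(c)|_{h^*N_\alpha}\to Z(c_\alpha)$ are zero.
\end{proof}

\begin{remark}
The proposition expresses a form of local acyclicity, a notion which comes from \cite[Expos\'e XV]{SGA4}. Testing on all classes at once in order to obtain uniform vanishing is also the idea behind the Bieri--Eckmann finiteness criteria \cite{Bi}.
\end{remark}

\subsection{The lower bound}

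Let $p:\A\to\E$ be a geometric morphism and $Z$ a sheaf on $\wt\A$ such that $i_\A^*Z=0$. Then $i^*R\wt p_*Z=\delta(\wt p,i;Z)$. Since $\wt p$ is a pullback of $p$, we obtain
\begin{equation}\label{lowvanishing}
i^*R^a\wt p_*Z=0\quad\text{for all } a<\pi(p).
\end{equation}

\begin{theorem}\label{thm:mixed}
Let $k$ be any non-zero commutative ring.
\begin{enumerate}[(i)]
\item Let $p:\A\to\E$ and $f:\F\to\E$ be geometric morphisms, and let $l\leq\pi(p)$ and $m\leq\sigma(f)$ be non-negative integers. For every sheaf $X$ on $\A$ we have $\delta(p,f;X)\in D^{\geq l+m}$, and there is a natural isomorphism
\[
H^{l+m}\delta(p,f;X)\cong i^*R^l\wt p_*\,H^m\Phi(X).
\]
\item For arbitrary geometric morphisms $p$ and $f$, we have $r(p,f)\geq\pi(p)+\sigma(f)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $L=i^*R\wt p_*$, so that $\delta(p,f;X)\cong L\Phi(X)$ by (\ref{formula}). For $b<m$ we have $L(H^b\Phi(X))=0$, by Proposition \ref{prop:uniform} and Lemma \ref{lem:null}. For every $b$, the sheaf $H^b\Phi(X)$ is killed by $i_\A^*$, so $L(H^b\Phi(X))\in D^{\geq l}$ by (\ref{lowvanishing}). We conclude by Lemma \ref{lem:devissage}.

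(ii) Apply (i) to the squares of type $(p,f)$, using Remark \ref{rem:basic}(a).
\end{proof}

\section{Additivity of the base change range}\label{sec:optimal}

We now show that, over a field, the sheaf computed in Theorem \ref{thm:mixed}(i) is non-zero for a suitable square. In the presence of enough points one would test this on stalks. In general we have to use Boolean-valued points, and a cohomology class may become zero when it is pulled back along a surjection. The first lemma below shows that this does not happen in the lowest degree.

\subsection{Two injectivity lemmas}

We keep the notation of section \ref{sec:presheaves}. We fix a non-negative integer $m\leq\sigma(f)$ and put
\[
\Psi(X)=H^m\Phi(X).
\]
The functor $\Psi$ is $k$-linear. Theorem \ref{thm:mixed}(i), with $l=0$, gives an isomorphism
\begin{equation}\label{edge}
H^m\delta(h,f;X)\cong i^*\wt h_*\Psi(X)
\end{equation}
for every $h:\Hc\to\E$. It is the edge map of the hypercohomology spectral sequence, so it is compatible with the morphisms (\ref{functorial}).

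\begin{lemma}\label{lem:surjection}
Let $g:\Hc'\to\Hc$ be a surjection and $X$ a sheaf on $\Hc$. Then the morphism
\[
i^*\wt h_*\Psi(X)\to i^*\wt h_*\wt g_*\Psi(g^*X)
\]
induced by (\ref{functorial}) is a monomorphism.
\end{lemma}

\begin{proof}
By (\ref{edge}), this morphism is obtained by applying $H^m$ to the composite (\ref{composite}). Since $g$ is a surjection, $X\to g_*g^*X$ is a monomorphism, so the cofibre $Q$ of $X\to Rg_*g^*X$ lies in $D^{\geq 0}$. By Lemma \ref{lem:devissage}, the cofibre $\delta(h,f;Q)$ of the first arrow of (\ref{composite}) lies in $D^{\geq m}$. By (\ref{paste1}), the cofibre of the second arrow is $Rh'_*\delta(g,f_\Hc;g^*X)$, which also lies in $D^{\geq m}$. So both arrows are injective on $H^m$.
\end{proof}

The next lemma is the only place where we use that $k$ is a field.

\begin{lemma}\label{lem:split}
Let $k$ be a field, and let $s$ be a non-zero global section of a sheaf $Y$ on a topos $\G_0$. Then there are a non-degenerate topos $\G$ and a morphism $\G\to\G_0$ such that the inverse image of $s:k\to Y$ is a split monomorphism.
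\end{lemma}

\begin{proof}
The closed complement of the open subtopos on which $s=0$ is non-degenerate. On it, $s:k\to Y$ is a monomorphism, because $k$ is a field. By Barr's theorem \cite[IX.9]{MM}, this subtopos admits a surjection from the topos $\G$ of sheaves on a complete Boolean algebra.

The sheaves $k_b$, for $b$ in the algebra, generate the sheaves of vector spaces on $\G$. Every subsheaf of $k_b$ is of the form $k_{b'}$ with $b'\leq b$, and is therefore a direct summand. By the Baer--Grothendieck criterion \cite[1.10]{Gr}, all sheaves on $\G$ are injective. So all monomorphisms split.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $k$ be a field. For all geometric morphisms $p$ and $f$,
\[
r(p,f)=\pi(p)+\sigma(f).
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:mixed}(ii), we may suppose that $l=\pi(p)$ and $m=\sigma(f)$ are finite, and we have to prove that $r(p,f)\leq l+m$. By Remarks \ref{rem:basic}(a) and (b), we are free to replace $p$ and $f$ by pullbacks, and to precompose $f$ with a local homeomorphism. The inequalities $\pi(p)\geq l$ and $\sigma(f)\geq m$ persist.

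\medskip
\emph{Step 1: the two obstructions.} By Proposition \ref{prop:tests}(i), we may suppose that $p:\A\to\B$ comes with a closed subtopos $\K$ of $\B$ and a sheaf $Y$ on $\A$, vanishing over $\K$, such that
\begin{equation}\label{obstruction}
(R^lp_*Y)|_\K\neq0.
\end{equation}
Let $\B\to\Si$ correspond to the open complement of $\K$. Let $\A^\circ$ be the part of $\A$ lying over this complement, and $Y^\circ$ the restriction of $Y$ to $\A^\circ$.

By Proposition \ref{prop:tests}(ii), we may suppose that $f:\F\to\E$ comes with an open inclusion $j:\W\to\E$ and a sheaf $M$ on $\W$ such that $H^m\delta(j,f;M)\neq0$. Factor $f$ as in section \ref{sec:presheaves}. By (\ref{edge}), the sheaf $\wt j_*\Psi(M)$ has a section $u$, over some $y(c)$ with $c:N\to C_0$, whose image in $i^*\wt j_*\Psi(M)$ is non-zero.

Replace $\E$ by $\E/N$, $\C$ by $\C/c$ and $\F$ by $\F/i^*y(c)$. This replaces $\wt\E$ by $\wt\E/y(c)$, and $\Phi$ and $\wt j_*$ commute with this localization. So we may suppose that
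\begin{center}
$u$ is a global section of $\Psi(M)$ on $\wt\W$ with non-zero image in $i^*\wt j_*\Psi(M)$.
\end{center}
Let $\E\to\Si$ correspond to $\W$.

\medskip
\emph{Step 2: the locus where $u$ cannot be killed.} For a topos $\G$, let $M_\G$ be the inverse image of $M$ on $\G\times\W$. Let $u_\G$ be the global section of $\Psi(M_\G)$ on $\G\times\wt\W$ obtained from $u$ by (\ref{functorial}). We say that $u$ \emph{dies} on an object $V$ of $\wt\W$ if $u_\G$ vanishes on $1\boxtimes V$ for some non-degenerate $\G$. This depends only on the support of $V$.

Let $O$ be the union of the subterminal objects $V_\alpha$ of $\wt\W$ on which $u$ dies, and choose a witness $\G_\alpha$ for each $V_\alpha$. Let $\Z$ be the closed complement of $O$ in $\wt\W$. Let $\overline\Z$ be its closure in $\wt\E$, that is, the closed complement of $\wt j_*O$. Put $\Sigma=\F\cap\overline\Z$. We claim that
\begin{center}
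$\Sigma$ is non-degenerate and lies over the closed point of $\Si$.
\end{center}

We have $i_\W^*\Psi(M)=0$ by (\ref{formula}). So the open subtopos of $\wt\W$ on which $u$ vanishes contains $\F_\W$. Taking $\G=\Set$, we see that this open subtopos is contained in $O$. Hence $\Sigma\cap\wt\W=\F_\W\cap\Z$ is degenerate, which is the second assertion.

Suppose that $\Sigma$ is degenerate, that is, $i^*\wt j_*O=1$. Choose an object $c:N\to C_0$ and an epimorphism $y(c)\to\wt j_*O$. Then $i^*y(c)\to 1$ is an epimorphism, and $O(c)$ is the terminal object of $\W/j^*N$. So the subterminal objects $V_\alpha(c)$ cover $\W/j^*N$. As each $\G_\alpha$ is non-degenerate, the morphism
\[
g:\Hc'=\coprod_\alpha\ \G_\alpha\times\big(\W/V_\alpha(c)\big)\longrightarrow\W/j^*N
\]
is a surjection.

The $\alpha$-th summand of $\Hc'$ maps to $\G_\alpha\times\W$ by a local homeomorphism. On this summand, the image of $u$ in $\Psi(g^*M)(c)$ is the evaluation at $c$ of $u_{\G_\alpha}$, restricted to $1\boxtimes V_\alpha(c)$. It is zero by the choice of $\G_\alpha$.

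Let us work over the base $\E/N$, with $h=j/N$. We have just shown that the image of $u$ in $\wt h_*\wt g_*\Psi(g^*M)$ vanishes on $y(c)$. By Lemma \ref{lem:surjection}, the image of $u$ in $i^*\wt j_*\Psi(M)$ vanishes on $i^*y(c)$. Since $i^*y(c)$ covers $1$, this image is zero, contrary to Step 1. The claim is proved.

\medskip
\emph{Step 3: the product of the obstructions.} Put $\T=\B\times_\Si\E$. Then
\[
\A_\T=\A\times_\Si\E,\qquad \wt\T=\B\times_\Si\wt\E,\qquad \wt{\A_\T}=\A\times_\Si\wt\E.
\]
The open parts of $\A_\T$ and $\wt{\A_\T}$ are $\A^\circ\times\W$ and $\A^\circ\times\wt\W$. Let $X^\circ=\pr_1^*Y^\circ\otimes\pr_2^*M$ on $\A^\circ\times\W$, and let $X$ be its extension by zero to $\A_\T$. We shall prove that $H^{l+m}\delta(p_\T,f_\T;X)\neq 0$.

Let $s$ be a section of $Y^\circ$ over an object $U$ of $\A^\circ$. It gives a morphism $s\otimes1:M_{\A^\circ/U}\to X^\circ$ on $(\A^\circ/U)\times\W$. So we obtain a section
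\[
s\times u:=\Psi(s\otimes 1)(u_{\A^\circ/U})
\]
of $\Psi(X^\circ)$ over $U\boxtimes1$. It is linear in $s$ and natural in $U$, so it defines a morphism $\pr_1^*Y^\circ\to\Psi(X^\circ)$ on $\A^\circ\times\wt\W$.

Let $\wt Y$ be the inverse image of $Y$ on $\wt{\A_\T}$. It is the extension by zero of $\pr_1^*Y^\circ$, and $\Psi(X)$ restricts to $\Psi(X^\circ)$ on the open part. By adjunction we obtain a morphism
\[
\mu:\wt Y\to\Psi(X).
\]
We claim that
\begin{center}
the kernel of $\mu$ vanishes on the closed subtopos $\A\times_\Si\overline\Z$ of $\wt{\A_\T}$.
\end{center}

Over the closed point of $\Si$, the sheaf $\wt Y$ itself vanishes. On the open part, the kernel is a subterminal object of
\[
(\A^\circ\times\wt\W)/\pr_1^*Y^\circ\simeq(\A^\circ/Y^\circ)\times\wt\W.
\]
So it is covered by sections $\pr_1^*s$ over objects $U\boxtimes V$, where $s\in Y^\circ(U)$, $V\in\wt\W$, and $s\times u$ vanishes on $U\boxtimes V$. It suffices to show that in this situation either $s=0$ or $u$ dies on $V$. For in both cases the section restricts to zero on $\A^\circ\times\Z$.

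Suppose that $s\neq 0$. By Lemma \ref{lem:split}, there is a non-degenerate $\G\to\A^\circ/U$ over which $s$ has a retraction $t$. Pull $s\times u$ back to $\G\times\wt\W$ by (\ref{functorial}) and apply $\Psi(t\otimes1)$. By the naturality of (\ref{functorial}), the result is $u_\G$. Hence $u_\G$ vanishes on $1\boxtimes V$, and $u$ dies on $V$, as required.

\medskip
\emph{Step 4: the product survives.} Let $I\subseteq\Psi(X)$ be the image of $\mu$. Write $\wt p:\wt{\A_\T}\to\wt\T$ for the pullback of $p$. Consider the cartesian squares
\[
\xymatrix{
\A\times_\Si\overline\Z \ar[r]^-{\kappa'} \ar[d]_{\overline p} & \wt{\A_\T} \ar[r] \ar[d]^{\wt p} & \A \ar[d]^{p}\\
\B\times_\Si\overline\Z \ar[r]^-{\kappa} & \wt\T \ar[r] & \B,
}
\]
and let $q:\B\times_\Si\overline\Z\to\B$ be the composite of the bottom row.

The morphism $\overline\Z\to\Si$ corresponds to the dense open subtopos $\Z$, so it is open by Lemma \ref{lem:dense}. Hence its pullback $q$ is open, that is, $\sigma(q)\geq1$. By Theorem \ref{thm:mixed}, $\delta(p,q;Y)\in D^{\geq l+1}$. So the base change morphism
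\[
q^*R^lp_*Y\to R^l\overline p_*\kappa'^*\wt Y
\]
is a monomorphism. By Step 3, $\kappa'^*\wt Y\to\kappa'^*I$ is invertible. So this monomorphism factors as
\[
q^*R^lp_*Y\to\kappa^*R^l\wt p_*\wt Y\to\kappa^*R^l\wt p_*I\to R^l\overline p_*\kappa'^*I\cong R^l\overline p_*\kappa'^*\wt Y,
\]
and $q^*R^lp_*Y$ embeds in $\kappa^*R^l\wt p_*I$.

We restrict this embedding to the subtopos $\B\times_\Si\Sigma$, which by Step 2 is $\K\times\Sigma$. Since $\Sigma$ is non-degenerate, $\K\times\Sigma\to\K$ is a surjection. By (\ref{obstruction}), the restriction of $q^*R^lp_*Y$ to $\K\times\Sigma$ is non-zero. Hence so is that of $R^l\wt p_*I$. As $\B\times_\Si\Sigma$ is a subtopos of $\F_\T=\B\times_\Si\F$, we conclude that
\[
i_\T^*R^l\wt p_*I\neq0.
\]

Finally, $\Psi(X)/I$ is killed by $i_{\A_\T}^*$, because $\Psi(X)$ is. So $i_\T^*R^{l-1}\wt p_*(\Psi(X)/I)=0$ by (\ref{lowvanishing}). Therefore $i_\T^*R^l\wt p_*I$ embeds in $i_\T^*R^l\wt p_*\Psi(X)$. By Theorem \ref{thm:mixed}(i), the latter sheaf is $H^{l+m}\delta(p_\T,f_\T;X)$, which is thus non-zero.
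\end{proof}

\begin{remarks}
\begin{enumerate}[(a)]
\item By Remark \ref{rem:basic}(c), the theorem can be read as follows. Let $d\geq0$. The morphisms $f^*R^ap_*X\to R^ap'_*f'^*X$ are invertible for all $a\leq d$, all sheaves $X$ and all squares of type $(p,f)$ if and only if $\pi(p)+\sigma(f)\geq d+2$.

\item The theorem is about all the squares of a given type. An individual square may satisfy base change in a larger range, for example when $p$ and $f$ factor through disjoint subtoposes which are both open and closed.

\item Higher direct images do not depend on the ring of coefficients, and a sheaf of $\mathbb Z/n$-modules is a finite extension of sheaves of $\mathbb F_\ell$-modules for the primes $\ell$ dividing $n$. Indicating the ring by a subscript, we obtain
\[
r_{\mathbb Z/n}(p,f)=\min_{\ell\mid n}\big(\pi_{\mathbb F_\ell}(p)+\sigma_{\mathbb F_\ell}(f)\big).
\]
For $k=\mathbb Z$ we do not give an exact formula; we only claim the inequality of Theorem \ref{thm:mixed}.
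\end{enumerate}
\end{remarks}

\section{Applications}\label{sec:applications}

\subsection{The classification of base change theorems}

We begin with sheaves of sets, for which the answer involves only the four classical classes of morphisms.

\begin{theorem}\label{thm:trichotomy}
Let $p$ and $f$ be geometric morphisms.
\begin{enumerate}[(i)]
\item All squares of type $(p,f)$ satisfy the weak Beck--Chevalley condition if and only if $p$ is proper or $f$ is open.
\item All squares of type $(p,f)$ satisfy the Beck--Chevalley condition if and only if at least one of the following holds:
\begin{enumerate}[(a)]
\item $p$ is tidy;
\item $f$ is locally connected;
\item $p$ is proper and $f$ is open.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Take $k=\mathbb Q$. By Proposition \ref{prop:sets} and Theorem \ref{thm:main}, the two properties are equivalent to $\pi(p)+\sigma(f)\geq1$ and to $\pi(p)+\sigma(f)\geq2$ respectively. We conclude by Theorem \ref{thm:classical}.
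\end{proof}

\begin{corollary}\label{cor:classes}
Let $\mathcal P$ and $\mathcal Q$ be pullback-stable classes of geometric morphisms, and let $k$ be a field. Consider the cartesian squares (\ref{square}) with $p\in\mathcal P$ and $f\in\mathcal Q$.
\begin{enumerate}[(i)]
\item They all satisfy the Beck--Chevalley condition if and only if $\mathcal P$ consists of tidy morphisms, or $\mathcal Q$ consists of locally connected morphisms, or $\mathcal P$ consists of proper morphisms and $\mathcal Q$ of open morphisms.
\item Given an integer $n\geq 0$, we have $\delta(p,f;X)\in D^{\geq n}$ for all these squares and all sheaves $X$ if and only if there are non-negative integers $l$ and $m$ with $l+m=n$ such that $\pi\geq l$ on $\mathcal P$ and $\sigma\geq m$ on $\mathcal Q$.
\item Base change holds in all degrees for all these squares if and only if $\pi=\infty$ on $\mathcal P$ or $\sigma=\infty$ on $\mathcal Q$.
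\end{enumerate}
\end{corollary}

\begin{proof}
Since the classes are stable under pullback, the squares in question are the squares of type $(p,f)$ for $p\in\mathcal P$ and $f\in\mathcal Q$. By Theorem \ref{thm:main}, the minimum of $r$ on $\mathcal P\times\mathcal Q$ is the sum of the minimum of $\pi$ on $\mathcal P$ and the minimum of $\sigma$ on $\mathcal Q$. This gives (ii) and (iii). Part (i) is the case $n=2$ of (ii), by Proposition \ref{prop:sets} and Theorem \ref{thm:classical}.
\end{proof}

\begin{remark}
Part (iii) says that, over a field, every pullback-stable base change theorem valid in all degrees is a special case either of proper base change ($\pi=\infty$) or of smooth base change ($\sigma=\infty$). The analogy with \cite{SGA4} should not be taken literally, since the \'etale topos of a fibre product of schemes is not in general the fibre product of the \'etale toposes.
\end{remark}

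The following example shows that every positive integer is a degree of properness.

\begin{example}\label{ex:groups}
Let $G$ be a group, and let $p:[G,\Set]\to\Set$ be the global sections morphism of the topos of $G$-sets. For $n\geq0$, we have $\pi(p)\geq n+1$ if and only if $G$ is of type $FP_n$ over $k$.

Indeed, $Rp_{\T*}X=R\mathcal{H}om_{kG}(P,X)$ for any free resolution $P$ of the $kG$-module $k$. Suppose that $P_0,\dots,P_n$ are finitely generated. Then the subcomplex $P_{\leq n}$ gives a functor which commutes with all inverse images, and the quotient $P_{>n}$ contributes only in degrees $\geq n+1$. So $\pi(p)\geq n+1$.

Conversely, suppose that $\pi(p)\geq n+1$. For a directed poset $I$, apply base change along the point of $[I,\Set]$ whose inverse image is the colimit functor. We find that $\varinjlim H^a(G,X_\alpha)\to H^a(G,\varinjlim X_\alpha)$ is bijective for $a<n$ and injective for $a=n$. This characterizes type $FP_n$ \cite[Theorem 1.3]{Bi}.

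Now let $k$ be a field, and let $G$ be of type $FP_n$ but not $FP_{n+1}$ over $k$. Such groups exist for every $n$ \cite{BB}. By Theorem \ref{thm:main}, the inverse images of all the pullbacks of $f$ commute with the cohomology sheaves of $G$ in degrees $\leq n$ if and only if $f$ is open. They do so in degrees $\leq n+1$ if and only if $f$ is locally connected.
\end{example}

\subsection{Limits and essential morphisms}

Let $I$ be a small category. We say that $f$ \emph{stably preserves $I$-limits} if the inverse image functor of every pullback of $f$ preserves limits of shape $I$. Recall that a set of objects of $I$ is \emph{weakly initial} if every object of $I$ receives an arrow from one of them.

\begin{corollary}\label{cor:limits}
Let $I$ be a small category.
\begin{enumerate}[(i)]
\item If $I$-limits commute with filtered colimits in $\Set$, then every geometric morphism stably preserves $I$-limits.
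\item If they do not, but $I$ has a finite weakly initial set of objects, then the morphisms which stably preserve $I$-limits are exactly the open ones.
\item If $I$ has no finite weakly initial set of objects, then the morphisms which stably preserve $I$-limits are exactly the locally connected ones.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $p:[I,\Set]\to\Set$ be the global sections morphism. Its pullback to $\T$ is $[I,\T]\to\T$, whose direct image is the limit functor. So $f$ stably preserves $I$-limits if and only if all squares of type $(p,f)$ satisfy the Beck--Chevalley condition.

The morphism $p$ is tidy if and only if $p_*$ preserves filtered colimits. It is proper if and only if the terminal functor is compact in the frame of its subfunctors, that is, if and only if $I$ has a finite weakly initial set of objects. We conclude by Theorem \ref{thm:trichotomy}(ii), since tidy morphisms are proper and locally connected morphisms are open.
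\end{proof}

Recall that $f$ is \emph{essential} if $f^*$ has a left adjoint $f_!$. Following \cite[sections 4.3.2 and 4.7]{Car}, it is \emph{weakly essential} if the restriction of $f^*$ to subterminal objects has a left adjoint, and \emph{terminally connected} if it is essential and $f_!1\cong1$.

\begin{corollary}\label{cor:essential}
Let $f$ be a geometric morphism.
\begin{enumerate}[(i)]
\item All pullbacks of $f$ are essential if and only if $f$ is locally connected. This holds as soon as $f$ stably preserves countable products.
\item All pullbacks of $f$ are weakly essential if and only if $f$ is open.
\item All pullbacks of $f$ are terminally connected if and only if $f$ is connected and locally connected.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Locally connected morphisms are essential and stable under pullback, and the inverse image of an essential morphism preserves products. The converse is Corollary \ref{cor:limits}(iii) for a countably infinite discrete category.

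(ii) Open morphisms are weakly essential and stable under pullback. Conversely, suppose that all pullbacks of $f$ are weakly essential. Passing to slices, we see that their inverse images preserve arbitrary intersections of subobjects. Let $G$ be a free group of infinite rank. The fixed points of a $G$-object are an intersection of equalizers, so $f$ stably preserves $G$-limits. These limits do not commute with filtered colimits in $\Set$, because $G$ is not finitely generated. By Corollary \ref{cor:limits}(ii), $f$ is open.

(iii) A locally connected morphism is connected if and only if $f_!1\cong1$, and connected locally connected morphisms are stable under pullback \cite[C3.3]{El}. So the assertion follows from (i).
\end{proof}

\begin{remarks}
\begin{enumerate}[(a)]
\item Every continuous comorphism of sites induces an essential morphism, and \cite[section 4.6]{Car} gives cofinality conditions which are equivalent to the local connectedness of that morphism. By Corollary \ref{cor:essential}(i), the same conditions characterize the continuous comorphisms whose induced morphism remains essential after every change of base.

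\item Hemelaer \cite{Hem} studies the toposes over which every essential morphism is locally connected, also by means of Beck--Chevalley conditions. Corollary \ref{cor:essential}(i) is complementary to that work: it puts no condition on the base, and requires essentiality of all pullbacks instead.
\end{enumerate}
\end{remarks}

\begin{thebibliography}{99}

\bibitem{AW} M.~Anel and J.~Weinberger, \emph{Smooth and proper maps with respect to a fibration}, preprint, 2024.

\bibitem{SGA4} M.~Artin, A.~Grothendieck and J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas} (SGA 4), Lecture Notes in Mathematics 269, 270, 305, Springer, 1972--1973.

\bibitem{BP} M.~Barr and R.~Par\'e, Molecular toposes, \emph{J. Pure Appl. Algebra} 17 (1980), 127--152.

\bibitem{BB} M.~Bestvina and N.~Brady, Morse theory and finiteness properties of groups, \emph{Invent. Math.} 129 (1997), 445--470.

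\bibitem{Bi} R.~Bieri, \emph{Homological dimension of discrete groups}, second edition, Queen Mary College Mathematical Notes, London, 1981.

\bibitem{Car} O.~Caramello, \emph{Denseness conditions, morphisms and equivalences of toposes}, arXiv:1906.08737, version of August 2020.

\bibitem{Gr} A.~Grothendieck, Sur quelques points d'alg\`ebre homologique, \emph{T\^ohoku Math. J.} 9 (1957), 119--221.

\bibitem{Hem} J.~Hemelaer, \emph{Toposes over which essential implies locally connected}, arXiv:2204.02749.

\bibitem{El} P.~T.~Johnstone, \emph{Sketches of an Elephant: a topos theory compendium}, vols.~1--2, Oxford University Press, 2002.

\bibitem{Jo} P.~T.~Johnstone, Complemented sublocales and open maps, \emph{Ann. Pure Appl. Logic} 137 (2006), 240--255.

\bibitem{Lin} T.~Lindgren, \emph{Proper morphisms of topoi}, Ph.D. thesis, Rutgers University, 1984.

\bibitem{MM} S.~Mac Lane and I.~Moerdijk, \emph{Sheaves in geometry and logic}, Springer, 1992.

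\bibitem{MW} L.~Martini and S.~Wolf, \emph{Proper morphisms of $\infty$-topoi}, preprint, 2023.

\bibitem{MV} I.~Moerdijk and J.~J.~C.~Vermeulen, \emph{Proper maps of toposes}, Mem. Amer. Math. Soc. 148 (2000), no.~705.

\bibitem{Ver} J.~J.~C.~Vermeulen, A note on stably closed maps of locales, \emph{J. Pure Appl. Algebra} 157 (2001), 335--339.

\end{thebibliography}

\end{document}
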